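# Impurities suppress the superfluid density at both ends of the BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove upper bounds on the superfluid density of a three-dimensional Fermi gas with a contact interaction and randomly placed, repulsive, nonmagnetic impurities. The bounds concern the exact many-body ground state in the thermodynamic limit, at any nonzero impurity density and strength. On the BEC side, as the scattering length $a\to0^+$ at bounded atom density, the superfluid density is at most $\exp(-a^{-1/3+o(1)})$ and the pair condensate density is at most $a^{1-o(1)}$. The superfluid density also tends to zero in the BCS limit, for almost every chemical potential, if the impurity shapes have an arbitrarily small random variation. At every coupling, including unitarity, it is stretched-exponentially small at low atom density. The main tool is an inequality that controls the density profile of the interacting gas by the energy of a single pair.

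## I. INTRODUCTION

A Feshbach resonance tunes a two-component Fermi gas from a BCS superfluid to a Bose-Einstein condensate (BEC) of dimers, and pinned foreign atoms or light fields add controlled disorder. In the clean gas, Galilean invariance makes the whole ground state superfluid at every coupling. How much of this superfluid survives the impurities is a basic question, and it is shared with disordered superconductors. Anderson's theorem [1] does not answer it, because that theorem concerns the gap and $T_c$ at weak coupling.

Che and Chen [2] treated impurities of arbitrary strength with self-consistent pairing and impurity $T$-matrices. They found numerically that strong scatterers reduce $T_c$, the order parameter and the superfluid density. In their theory dense impurities destroy the BCS superfluid, while the unitary and BEC regimes are comparatively robust. The theory averages over disorder with a uniform gap, so it omits the localization of pairs.

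Expansions in weak disorder give a different picture. Orso [3] found that the normal fraction is smallest near unitarity and grows toward both limits. Calculations of $T_c$ find the BEC side particularly sensitive [4–6]. These expansions lose control once the depletion is large.

For bosons, Falco, Nattermann and Pokrovsky [7] argued that a weakly repulsive gas breaks into distant droplets. There are rigorous results on superfluidity in a one-dimensional Gross-Pitaevskii model [8] and on condensation among random obstacles [9]. Fermions with zero-range attraction are harder, because their kinetic and interaction energies diverge separately and the repulsion between dimers arises only from the Pauli principle. Even their stability was proved only recently, by Goto [10].

In this paper we bound the superfluid density $n_s$ without approximating either the pairing or the impurity scattering. The main results are the following.

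(a) At every coupling, the exact density decays exponentially away from the regions that can hold a single pair at the given chemical potential (Theorem 1).

(b) However dilute and weak the impurities are, $n_s\le\exp(-a^{-1/3+o(1)})$ in the BEC limit, and the order parameter tends to zero (Theorem 3). The robustness reported in Ref. [2] therefore cannot extend to this limit for the impurities considered here.

(c) At every coupling, $n_s$ is stretched-exponentially small at low atom density (Theorem 3).

(d) In the BCS limit, $n_s\to0$ for arbitrarily dilute and weak impurities of slightly random shape (Theorem 4).

All of these are upper bounds at zero temperature. We do not compute $T_c$, and we do not prove that $n_s$ is exactly zero at a finite coupling.

Section II defines the model and derives the single-pair inequality. Section III applies it to the density profile, the BEC regime and the BCS regime. Section IV is a summary.

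## II. THEORETICAL FORMALISM

### A. Model and observables

We set $\hbar=2m=1$ and measure lengths in units of the impurity radius. The gas lives on a torus of side $L$. The impurity centers $x_j$ form a Poisson process of density $n_i>0$, and both species feel the potential

$$V(x)=\sum_j u_j(x-x_j),\qquad u_j=u\Big(1+\sum_{m\ge0}s_{jm}\phi_m\Big).\tag{1}$$

Here $u\ge0$ is continuous, supported in the unit ball and not identically zero. The $s_{jm}$ are independent and uniform on $[0,1]$. The functions $\phi_m\ge0$ are continuous, with $\sum_m\|\phi_m\|_\infty<\infty$.

Identical impurities, $\phi_m=0$, are allowed in Theorems 1–3. We call the impurities *generic* if $\phi_0$ is a positive constant and the $\phi_m$ span a dense set of continuous functions on the unit ball. The sum $\sum_m\|\phi_m\|_\infty$ may be arbitrarily small.

We regularize the interaction on a cubic grid of spacing $b$, with dispersion $\epsilon_q=2b^{-2}\sum_j(1-\cos q_jb)$:

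$$H=\sum_{xy\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}-U\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow},\qquad h=-\nabla^2+V.\tag{2}$$

The coupling $U=|g|/b^3$ is fixed by the Lippmann-Schwinger equation,

$$\frac1{|g|}=\int_{\rm BZ}\frac{d^3q}{(2\pi)^3}\frac1{2\epsilon_q}-\frac1{8\pi a}.$$

We write $\psi_\sigma(x)=b^{-3/2}c_{x\sigma}$ and $\int=b^3\sum_x$. The limit $b\to0$ is always taken before $L\to\infty$. For $\lambda>0$ one has the standard limit

$$\frac1{|g|}-\frac1{L^3}\sum_q\frac1{2(\epsilon_q+\lambda^2)}\longrightarrow\frac{\lambda-1/a}{8\pi},\tag{3}$$

with periodic or antiperiodic momenta in each direction. Let $\kappa=\max(1/a,0)$. The dimer binding energy is $2\kappa^2$, and $\nu=\mu+\kappa^2$ is the chemical potential measured from threshold.

A many-body state is a matrix $X$ whose rows and columns are labeled by the configurations of the two species. The Hamiltonian acts as

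$$\mathcal HX=KX+XK-U\sum_x\hat n_xX\hat n_x,\qquad \mathcal E(X)=\mathrm{tr}\,X^\dagger\mathcal HX,\tag{4}$$

where $K=\sum h_{xy}c_x^\dagger c_y$ and $\hat n_x$ refer to one species. We use two consequences of spin reflection positivity.

- For real $h$ on a connected graph, the ground state of $N$ pairs is unique and is a real positive definite matrix $W$ [11]. We call its energy $E_N$ and normalize it by $\mathrm{tr}\,W^2=1$.
- For any $X$, $2\mathcal E(X)\ge\mathcal E(|X|)+\mathcal E(|X^\dagger|)$ (see Ref. [10], Proposition 2.2).

Hence $H-\mu\hat N$ has a ground state $\Psi$ of the form $W$. If several $N$ qualify, we take the smallest. We denote its total density by $\varrho(x)$.

Let $\Omega(k)$ be the lowest eigenvalue of $H-\mu\hat N$ after the replacement $q_1\to q_1+k$ for both species. With the notation $\langle\!\langle\,\cdot\,\rangle\!\rangle=\limsup_{L\to\infty}\mathbb E\limsup_{b\to0}$, where $\mathbb E$ is the disorder average, define

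$$n=\Big\langle\!\!\Big\langle\frac{2N}{L^3}\Big\rangle\!\!\Big\rangle,\qquad n_s=\Big\langle\!\!\Big\langle\sup_{0<|k|\le\pi/L}\frac{[\Omega(k)-\Omega(0)]_+}{k^2L^3}\Big\rangle\!\!\Big\rangle.\tag{5}$$

This is the usual twist stiffness [12]. The supremum makes our bounds valid for both infinitesimal and finite twists. The order parameter is

$$\Phi=\Big\langle\!\!\Big\langle\sup_{\|\varphi\|_2=1}L^{-3}\Big\|\iint\varphi(x-y)\psi_\downarrow(y)\psi_\uparrow(x)\Psi\Big\|\Big\rangle\!\!\Big\rangle,\tag{6}$$

so that $\Phi^2$ measures the density of pairs with zero total momentum.

### B. Extracting one pair from the ground state

For repulsive particles, removing one particle leads to a Schrödinger inequality for the density [13]. That argument discards the interaction of the removed particle, which is impossible here. The following lemma replaces it.

**Lemma.** *Let $N\ge1$ and $0<f(x)\le1$. There are a number $J>0$ and a real positive definite one-pair state $w$, with $\mathrm{tr}\,w^2=1$, such that*

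$$2\,\mathrm{tr}(w^2fhf^{-1})-U\sum_xw_{xx}^2\le E_N-E_{N-1},\tag{7}$$

$$\tfrac12\int f^2\varrho\le J^{2/3},\tag{8}$$

$$J^{1/2}\|w\xi\|^2\le\|f\xi\|\quad\text{for every real unit vector }\xi.\tag{9}$$

*Proof.* Let $\Gamma=\sum_xc_x\otimes|x\rangle$. It maps $N$ fermions of one species to $N-1$ fermions and a tagged particle. For real positive definite matrices $Y$ and $w$ on these two factors, put

$$\hat w=f^{-1}wf^{-1},\qquad\mathcal R=Y^{-1}\otimes\hat w^{-1},\qquad J=\mathrm{tr}(\Gamma W^3\Gamma^T\mathcal R).$$

Choose $Y$ and $w$ to minimize $J$ subject to $\mathrm{tr}\,Y^2=\mathrm{tr}\,w^2=1$. A minimizer exists, because $W>0$ makes $J$ diverge when an eigenvalue of $Y$ or $w$ tends to zero. With $S_\xi=c(f\xi)W^3c^\dagger(f\xi)$, the stationarity conditions are

$$\sum_{xy}(\hat w^{-1})_{xy}\,c_xW^3c_y^\dagger=JY^3,\qquad \mathrm{tr}(Y^{-1}S_\xi)=J\langle\xi,w^3\xi\rangle.\tag{10}$$

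*Proof of Eq. (7).* For a site $x$, let $\mathsf p=\hat n_x\otimes1$ and $\mathsf q=1\otimes|x\rangle\langle x|$. Let $\tilde K=K\otimes1+1\otimes h$. Then

$$\Gamma K=\tilde K\Gamma,\qquad\Gamma\hat n_x=(\mathsf p+\mathsf q)\Gamma,\qquad \mathsf{pq}\,\Gamma=0.$$

The last identity is the Pauli principle.

Set $\mathcal R'=\Gamma^T\mathcal R\Gamma$. Multiply $\mathcal HW=E_NW$ on the left by $2W^2\mathcal R'-W\mathcal R'W$ and take the trace. The terms $\mathrm{tr}(W^2\mathcal R'WK)$ cancel. In terms of the inner product $(A,B)=\mathrm{tr}\,A^T\mathcal RB$ and the matrices $Z=\Gamma W^{3/2}$ and $Z_x=\Gamma W\hat n_xW^{1/2}$, the result is

$$E_NJ=2(Z,\tilde KZ)-U\sum_x\big[2(Z,(\mathsf p+\mathsf q)Z_x)-(Z_x,Z_x)\big].\tag{11}$$

Let $\Pi_{\mathsf p}$ be the $\mathcal R$-orthogonal projection with the same kernel as $\mathsf p$, so that $\Pi_{\mathsf p}\mathsf p=\Pi_{\mathsf p}$ and $\mathsf p\Pi_{\mathsf p}=\mathsf p$. Define $\Pi_{\mathsf q}$ likewise. Since $\mathcal R$ is a tensor product, these projections act on different factors and commute. Moreover $\Pi_{\mathsf p}\Pi_{\mathsf q}Z_x=\Pi_{\mathsf p}\Pi_{\mathsf q}\mathsf{pq}Z_x=0$. In the $\mathcal R$-norm this gives

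$$\|\Pi_{\mathsf p}Z_x\|^2+\|\Pi_{\mathsf q}Z_x\|^2\le\|Z_x\|^2.$$

Also $2(Z,\mathsf pZ_x)\le\|\mathcal R^{-1}\mathsf p\mathcal RZ\|^2+\|\Pi_{\mathsf p}Z_x\|^2$, and the same holds for $\mathsf q$. The bracket in Eq. (11) is therefore at most $\|\mathcal R^{-1}\mathsf p\mathcal RZ\|^2+\|\mathcal R^{-1}\mathsf q\mathcal RZ\|^2$. Collecting terms and using Eq. (10),

$$\begin{aligned}E_NJ&\ge\mathrm{tr}\big\{ZZ^T\,\mathcal R\,[(\mathcal HY)\otimes\hat w+Y\otimes\mathcal H\hat w]\,\mathcal R\big\}\\&=J\,\mathcal E(Y)+J\,\mathrm{tr}(fwf\,\mathcal H\hat w).\end{aligned}$$

The last trace is the left side of Eq. (7), and $\mathcal E(Y)\ge E_{N-1}$.

*Proof of Eq. (8).* Let $\xi_j$ be the eigenvectors of $w$, with eigenvalues $w_j$. The operator $c(f\xi_j)$ is a contraction. Jensen's inequality, Hölder's inequality with $\mathrm{tr}\,Y^2=1$, and Eq. (10) give in turn

$$\mathrm{tr}[c(f\xi_j)W^2c^\dagger(f\xi_j)]\le\mathrm{tr}\,S_{\xi_j}^{2/3}\le(\mathrm{tr}\,Y^{-1}S_{\xi_j})^{2/3}=J^{2/3}w_j^2.$$

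Summing over $j$ gives Eq. (8).

*Proof of Eq. (9).* By Cauchy-Schwarz, $w^{-1}\ge|\xi\rangle\langle\xi|/\|w\xi\|$. Equation (10) then gives $S_\xi\le J\|w\xi\|Y^3$. The cube root is operator monotone, so $S_\xi^{1/3}\le(J\|w\xi\|)^{1/3}Y$. Hence

$$J\|w\xi\|^3\le\mathrm{tr}(Y^{-1}S_\xi)\le(J\|w\xi\|)^{1/3}\,\mathrm{tr}\,S_\xi^{2/3}\le(J\|w\xi\|)^{1/3}\|f\xi\|^{4/3}.$$

This rearranges to Eq. (9). ∎

No constant in the lemma depends on $N$, $L$ or $b$.

The case $f=1$ yields a stability criterion. Replace $h$ in Eq. (2) by a real one-body operator $t>0$, and call the result $H[t]$. Then

$$U(t^{-1})_{xx}\le2\ \text{ for all }x\quad\Longrightarrow\quad H[t]\ge0.\tag{12}$$

Indeed, $w_{xx}^2\le(t^{-1})_{xx}(wtw)_{xx}$ makes the left side of Eq. (7) nonnegative, so $E_N\ge E_{N-1}\ge\dots\ge0$. Disconnected $t$ are covered by continuity. For $t=-\nabla^2+\lambda^2$, Eq. (12) is Goto's Proposition 2.1 [10].

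## III. RESULTS

### A. Density profile throughout the crossover

The energy per atom of a pointlike dimer is described by $h_d=-\frac14\nabla^2+V$. Fix $\varepsilon>0$ and $0<\delta\le1/3$, and set

$$\lambda=2\kappa+\sqrt\varepsilon,\qquad\ell=\sqrt{7/(\delta\varepsilon)}.$$

Auxiliary lengths are rounded so that the corresponding cubes tile the torus, with $\ell$ rounded upward.

For $z\in\ell\mathbb Z^3$ let $Q_z=z+(-\ell,\ell)^3$. Call $z$ a *well* if $h_d$ has a Dirichlet eigenvalue below $(1+3\delta)\varepsilon$ in $Q_z$. Let $d(z)$ be the distance from $z$ to the nearest well.

**Theorem 1.** *Let $1/a$ be arbitrary and $\nu\le\varepsilon$. For all large $L$, every impurity configuration and every $z$,*

$$\limsup_{b\to0}\int_{Q_z}\varrho\le C_\delta(\lambda\ell)^4e^{-d(z)/\ell},\tag{13}$$

*where $C_\delta$ depends only on $\delta$.*

*Proof.* We work along a sequence $b\to0$ that attains the limit superior, and may assume $N\ge1$. Apply the lemma with the Agmon weight [14] $f=e^{-|x-z|/\ell}$.

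The symmetric part of $fhf^{-1}$ is at least $h-6b^{-2}[\cosh(b/\ell)-1]\ge h-4/\ell^2$. Also $E_N-E_{N-1}\le2\mu$, since $\Psi$ minimizes $H-\mu\hat N$. Thus

$$\mathcal E(w)\le2\varepsilon-2\kappa^2+8/\ell^2\le3\lambda^2.\tag{14}$$

This is a condition on two particles, and we draw two consequences from it.

*The pair has little weight at high momentum.* For $\Lambda\ge\lambda$ take $t_q=\epsilon_q+\lambda^2-\frac14\lambda\Lambda\,1(\epsilon_q>\Lambda^2)$. The last term raises $L^{-3}\sum_q1/(2t_q)$ by at most $\lambda/12\pi^2+o(1)$ as $L\to\infty$, uniformly in $\Lambda$. The margin in Eq. (3) is at least $\lambda/16\pi$, which is larger. So Eq. (12) applies, and together with $V\ge0$ and Eq. (14) it gives

$$\mathrm{tr}[1(\epsilon_q>\Lambda^2)\,w^2]\le10\lambda/\Lambda.\tag{15}$$

Along a subsequence, the Fourier coefficients of $w$ therefore converge in norm to those of a normalized continuum state, which we also call $w$.

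*The pair has weight in the wells.* Put $\kappa'^2=\kappa^2+\ell^{-2}$. By Eq. (3),

$$|g|L^{-3}\sum_q[2(\epsilon_q+\kappa'^2)]^{-1}\le1-c|g|$$

for some $c>0$. The clean pair energy is thus at least $-2\kappa'^2$ at every total momentum $P$. For fixed $P$ we also have

$$\epsilon_{P/2+q}+\epsilon_{P/2-q}\ge2\epsilon_{P/2}+2(1-P^2b^2/8)\epsilon_q.$$

The interaction has rank one at fixed $P$, and $|g|$ is of order $b$. The margin $c|g|$ therefore absorbs the $O(b^2)$ correction, and for small $b$ the clean pair energy is at least $2\epsilon_{P/2}-2\kappa'^2$.

Fatou's lemma and Eq. (14) now give $\langle P^2/4+V(x)\rangle_w\le\varepsilon+5/\ell^2$. The normalized function $\psi_w(x)=\|w(x,\cdot)\|_2$ satisfies $\int|\nabla\psi_w|^2\le\langle P^2\rangle_w$. Hence $\langle\psi_w,h_d\psi_w\rangle\le\varepsilon+5/\ell^2$.

Localize with the functions $\chi_{z'}=\prod_j\cos[\pi(x-z')_j/2\ell]$ on the cubes $Q_{z'}$. Their squares sum to one, and the IMS localization error is $3\pi^2/16\ell^2<2/\ell^2$. If $M$ is the weight of $\psi_w^2$ in the union of the well cubes, then

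$$(1+3\delta)\varepsilon(1-M)\le\varepsilon+7/\ell^2\le(1+\delta)\varepsilon.$$

It follows that $M\ge\delta$.

*Conclusion.* Subdivide the cubes into cells of side $r=c\,\delta^{3/2}/\lambda$, with $c$ small. Let $\Pi$ project on functions that are constant on each cell. The Poincaré inequality and Eq. (15) with $\Lambda=80\lambda/\delta$ give

$$\|(1-\Pi)w\|_2\le r\Lambda/\pi+\sqrt{10\lambda/\Lambda}\le\sqrt{\delta/2}.$$

So $\sum_\xi\|w\xi\|^2\ge\delta/2$, where $\xi$ runs over the normalized indicator functions of the cells in the well cubes. Each well cube contains $C_\delta(\lambda\ell)^3$ cells. Summing Eq. (9) over them,

$$\limsup J^{1/2}\le C_\delta(\lambda\ell)^3\sum_{\text{wells }z'}e^{-|z'-z|/\ell}\le C_\delta'(\lambda\ell)^3e^{-3d(z)/4\ell}.$$

Equation (8) then gives Eq. (13). ∎

### B. Superfluid density and order parameter in the BEC and dilute regimes

At small $\varepsilon$, wells are rare voids between impurities. The operator $-\frac14\nabla^2$ has Dirichlet energy $\varepsilon$ in a ball of radius $\pi/2\sqrt\varepsilon$. The mean number of impurities in such a ball is

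$$\Xi(\varepsilon)=\frac{\pi^4n_i}{6\,\varepsilon^{3/2}}.$$

For identical impurities, the Lifshitz tail theorem [15,16] states that the integrated density of states of $h_d$ obeys $\ln\mathcal N_d(\varepsilon)\sim-\Xi(\varepsilon)$ as $\varepsilon\to0$. Since $u_j\ge u$, the corresponding upper bound holds for Eq. (1).

By Dirichlet bracketing, a given $z$ is a well with probability at most $(2\ell)^3\mathcal N_d((1+3\delta)\varepsilon)$. For small $\delta$ and $\varepsilon$, this is at most

$$p=e^{-(1-5\delta)\Xi(\varepsilon)}.\tag{16}$$

**Theorem 2.** *For every $\eta>0$ there is $\varepsilon_0>0$, depending only on $\eta$, $u$ and $n_i$, such that for all $1/a$, all $0<\varepsilon\le\varepsilon_0$ and all $\nu\le\varepsilon$,*

$$n_s\le(1+\kappa)^4\exp\big[-e^{(1/3-\eta)\Xi(\varepsilon)}\big].\tag{17}$$

*Proof.* We use Leggett's variational bound [17]. Let $\Theta(x)-x_1$ be periodic, and multiply $\Psi$ by the phase $e^{ik(\Theta-x_1)}$ for each atom. The interaction is unchanged, and the term linear in $k$ vanishes because $\Psi$ is real. Hence

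$$\Omega(k)-\Omega(0)\le k^2\int|\nabla\Theta|^2\varrho,\tag{18}$$

where on the grid $\varrho$ is averaged over the two ends of each bond. We choose $\Theta$ to be constant near every well.

Take a coarse cubic lattice of spacing $D=c\,\ell p^{-1/3}$, and mark a vertex if a well lies within distance $3D$. A vertex is marked with probability $O(c^3)$, and sets of vertices more than $7D$ apart are independent. Join two marked vertices when they belong to a common coarse cube. For a small absolute constant $c$, counting lattice animals shows that the cluster sizes have an exponential tail with absolute constants.

Set $\Theta=x_1$ at unmarked vertices. On each cluster, set $\Theta$ equal to the cluster average of $x_1$. Interpolate multilinearly. On a coarse cube, $|\nabla\Theta|\le C(1+\text{size of the cluster meeting it})$, and the square of this has bounded mean.

If all eight vertices of a cube are marked, then $\nabla\Theta=0$ in it. Otherwise the cube is at distance at least $(3-\sqrt3)D$ from all wells, and Theorem 1 bounds its average density by $C_\delta\lambda^4\ell\,e^{-D/\ell}$.

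A cluster could wind around the torus, but the probability of this is exponentially small in $L$. On that event we use $\Theta=x_1$ and the uniform density bound in Eq. (13).

Altogether $n_s\le C_\delta\lambda^4\ell\exp(-c\,p^{-1/3})$. Taking $\delta$ small gives Eq. (17). ∎

It remains to relate $\nu$ to the atom density.

**Theorem 3.** *Fix the impurity distribution and $\eta>0$.*

*(i) Given $\bar n<\infty$, for all sufficiently small $a>0$ and every $\mu$ at which $n\le\bar n$,*

$$n_s\le\exp(-a^{-1/3+\eta}),\qquad\Phi^2\le a^{1-\eta}.\tag{19}$$

*(ii) For each fixed $1/a$, including $1/a=0$, and all sufficiently small $n>0$,*

$$n_s\le\exp(-n^{-1/24+\eta}).\tag{20}$$

*Proof.* Suppose $\nu>0$. Equations (3) and (12) give

$$\Omega(0)\ge-2N[\nu+o(1)],\tag{21}$$

where $o(1)$ refers to $L\to\infty$. We compare this with a trial state that fills the voids.

Take a cubic array of disjoint balls of radius $R\gg a$, with spacing of order $R$. Keep the balls whose centers have no impurity center within distance $R+1$. In them, $V=0$. Put $\varepsilon_R=\pi^2/4R^2$.

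Choose a smooth $\zeta_0$, compactly supported in the unit ball, with $\int\zeta_0^4=1$ and $\int|\nabla\zeta_0^2|^2\le(1+\delta)\pi^2$. Let $\zeta$ equal $\rho_0^{1/4}\zeta_0(\cdot/R)$ in each kept ball and zero elsewhere.

Let $G_d$ be the convolution operator whose kernel $\varphi(x-y)$ is the normalized dimer wave function on the clean torus. In the limit, $G_d=\sqrt{8\pi/a}\,(-\nabla^2+a^{-2})^{-1}$. Set $\alpha=\zeta G_d\zeta$. The ground state representation gives

$$\mathcal E(\alpha)+2[\kappa^2+o(1)]\,\mathrm{tr}\,\alpha^2=2\iint|\nabla\zeta(x)|^2\varphi(x-y)^2\zeta(y)^2.$$

The probability density $\varphi^2$ has range $a$. Up to relative errors $O_\delta(a/R)$, the right side equals $\frac12\int|\nabla\zeta^2|^2$, and $\mathrm{tr}\,\alpha^2=\int\zeta^4$. The right side is therefore at most $2(1+2\delta)\varepsilon_R\,\mathrm{tr}\,\alpha^2$.

Following the low-density construction of Ref. [18], take the quasi-free state with pairing matrix $\alpha$ and density matrix $\alpha^2+2\alpha^4$ per species. It exists when $\|\alpha\|^2\le1/5$. Dropping its negative Hartree energy gives

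$$\Omega(0)\le\mathcal E(\alpha)-2\mu\,\mathrm{tr}\,\alpha^2+4\,\mathrm{tr}[(h-\mu)\alpha^4].$$

Since $\|G_d\|\le Ca^{3/2}$ and $\|\nabla G_d\|\le Ca^{1/2}$, we have $\|\alpha(-\nabla^2+a^{-2})\alpha\|\le C_\delta a\rho_0$. Choose $\rho_0=c_\delta/(aR^2)$. Then the last term is at most $2\delta\varepsilon_R\,\mathrm{tr}\,\alpha^2$, and $\|\alpha\|=O(a/R)$ is small as required. Thus

$$\Omega(0)\le2[(1+3\delta)\varepsilon_R-\nu+o(1)]\,\mathrm{tr}\,\alpha^2.$$

Comparison with Eq. (21) shows that

$$\nu\ge(1+4\delta)\varepsilon_R\quad\Longrightarrow\quad n\ge\frac{c_\delta}{aR^2}\,e^{-4\pi n_i(R+1)^3/3}.\tag{22}$$

For part (i), fix $R$ by $4\pi n_iR^3/3=(1-\delta)\ln(1/a)$. The lower bound in Eq. (22) is then $a^{-\delta+o(1)}$ as $a\to0$, which exceeds $\bar n$. So $\nu\le\varepsilon:=(1+4\delta)\varepsilon_R$, and

$$\Xi(\varepsilon)\ge(1-7\delta)\ln(1/a).$$

Theorem 2 now gives the bound on $n_s$.

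For the order parameter, a smeared fermion operator has norm one, so $\Phi\le\langle\!\langle L^{-3}\int\sqrt\varrho\,\rangle\!\rangle$. Split the integral at distance $j\ell$ from the wells. Cauchy-Schwarz and Eqs. (13) and (16) give

$$\Phi\le(Cj^3p\,\bar n)^{1/2}+(C_\delta\lambda^4\ell\,e^{-j})^{1/2}.$$

Here $p\le a^{1-12\delta}$. Taking $j=\ln^2(1/a)$ and $\delta$ small completes part (i).

For part (ii), fix $R$ by $4\pi n_iR^3/3=(1-\delta)\ln(1/n)$. If $1/a>0$, Eq. (22) applies as before and gives Eq. (20), even with $1/3$ in place of $1/24$.

If $1/a\le0$, place one atom in each kept ball, at energy $4\varepsilon_R$. By Eq. (21), $\nu\ge4(1+\delta)\varepsilon_R$ would imply $n\ge n^{1-\delta+o(1)}$, which fails for small $n$. Theorem 2 therefore applies with $\Xi\ge\frac18(1-3\delta)\ln(1/n)$. ∎

The exponent $1/3$ in Eq. (19) has a simple interpretation in the droplet picture of Ref. [7]. Up to logarithms, a void holds $1/a$ dimers. The occupied voids are then a distance $(na)^{-1/3}$ apart, and any flow has to tunnel across that distance.

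### C. Superfluid density in the BCS regime

In the BCS limit the Fermi level need not lie in the Lifshitz tail, and a different argument is required.

Let $\mathcal T$ be the trace per unit volume, $\mathcal N$ the integrated density of states of $h$, and $v=i[h,x_1]$ the velocity. The current-current measure $\mathfrak m$ is defined by

$$\iint F_1(E)F_2(E')\,d\mathfrak m=\mathcal T[F_1(h)vF_2(h)v].$$

Both $\mathcal N$ and $\mathfrak m$ are the self-averaging limits of their finite-volume versions [16]. Define

$$\mathcal D(\mu)=2\mathcal N(\mu)-2\iint_{E<\mu<E'}\frac{d\mathfrak m}{E'-E}.$$

For smooth $F$ vanishing at large energy, the identity $\mathcal T(i[vF(h),x_1])=0$ gives the $f$-sum rule

$$2\int F\,d\mathcal N=-\iint\frac{F(E)-F(E')}{E-E'}\,d\mathfrak m.$$

Taking $F(E)=\int_E^\infty\theta$ for a test function $\theta\ge0$ turns this into

$$\int\theta(\mu)\mathcal D(\mu)\,d\mu=\iint_{E=E'}\theta(E)\,d\mathfrak m.\tag{23}$$

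So $\mathcal D$ is the Drude weight of the noninteracting gas.

**Theorem 4.** *For almost every fixed $\mu>0$, as $a\to0^-$,*

$$n\to2\mathcal N(\mu)>0,\qquad\limsup n_s\le\mathcal D(\mu).$$

*For generic impurities $\mathcal D(\mu)=0$ almost everywhere, so $n_s\to0$.*

We prove the first statement here and the second in Sec. III D.

*Proof.* Let $\mu$ be a continuity point of $\mathcal N$ with $\mathcal D(\mu)\ge0$. By Eq. (23), almost every $\mu$ qualifies.

*The ground state approaches the Fermi sea.* Put $\omega=|a|^{2/3}$ and define $t$ by

$$t^{-1}=(h+\omega)^{-1}+\omega^{-1}(h+\omega)^{-2}.$$

By the Feynman-Kac formula, the diagonal of $t^{-1}$ is at most its value at $V=0$. At $V=0$ the second term adds $1/(16\pi\omega^{3/2})=1/(16\pi|a|)$ to the sum in Eq. (3). Hence Eq. (12) holds even for the stronger coupling $g'$ that belongs to scattering length $2a$. Also $|g'|-|g|\ge g^2/16\pi|a|$.

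Let $\mathcal C=g^2\int\|\psi_\downarrow\psi_\uparrow\Psi\|^2$ be the contact, $\gamma$ the density matrix of one species, and $P_F=1(h<\mu)$. The preceding bounds and $\Omega(0)\le2\,\mathrm{tr}(h-\mu)P_F$ give

$$2\,\mathrm{tr}[(h-t-\mu)(\gamma-P_F)]+\frac{\mathcal C}{16\pi|a|}\le2\,\mathrm{tr}\,tP_F\le C\omega L^3.\tag{24}$$

The operator $h-t=(h+\omega)/[1+\omega(h+\omega)]-\omega$ is an increasing function of $h$. It lies below $h$, and within $O(\omega)$ of it at bounded energies.

Evaluate the first trace in Eq. (24) in a real eigenbasis of $h$, with eigenvalues $e_j$. A level with $|e_j-\mu|>\sqrt\omega$ contributes at least $\frac12\sqrt\omega\,|(\gamma-P_F)_{jj}|$. Each of the remaining $O(L^3)$ levels contributes at least $-C\omega$. Therefore

$$\mathcal C\le C\omega|a|L^3,$$

$$N_{\rm ex}:=\sum_j|(\gamma-P_F)_{jj}|\le C\sqrt\omega L^3+\#\{j:|e_j-\mu|\le\sqrt\omega\}.$$

Since $\|\gamma-P_F\|_1\le N_{\rm ex}+2(N_{\rm ex}\,\mathrm{tr}P_F)^{1/2}$, both $\mathcal C/L^3$ and $\|\gamma-P_F\|_1/L^3$ vanish when $L\to\infty$ and then $a\to0^-$. In particular $n\to2\mathcal N(\mu)$.

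*A trial state for the twist.* Let $\chi(E,E')$ be smooth and symmetric, with values in $[0,1]$. Let it have compact support in the set where $E$ and $E'$ lie strictly on opposite sides of $\mu$. Define the real symmetric operator

$$A_{jl}=iv_{jl}\,\frac{\chi(e_j,e_l)}{e_j-e_l}.$$

The operators $A$, $hA$ and $vA$ have norms bounded by a constant that depends only on $\chi$. This follows by Fourier expanding $\chi/(E-E')$ and using $v^2\le4h$. Since $e^{-h}(x,x)\le C$, the same is true of $\sup_x\|A(x,\cdot)\|_2$.

Apply $e^{ikA}$ to every atom in $\Psi$. The term linear in $k$ again vanishes by reality. The one-body energy changes by at most $2k^2\,\mathrm{tr}\,\gamma O+C|k|^3N$, where

$$O=1+i[v,A]-\tfrac12[[h,A],A].$$

The field $\psi$ changes by $i\sin(kA)\psi+(\cos kA-1)\psi$. At each point these two operators have norms $O(k)$ and $O(k^2)$, uniformly in $b$. So the real vector $\psi_\downarrow(x)\psi_\uparrow(x)\Psi$ changes by a vector whose real part has norm at most $Ck^2(\sqrt{\varrho(x)}+1)$.

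The square of this change enters the interaction energy with a negative sign and can be dropped. By Cauchy-Schwarz, the cross term is at most $Ck^2[\mathcal C(N+L^3)]^{1/2}$.

Since $|k|\le\pi/L$, only $2\,\mathrm{tr}\,P_FO/L^3$ survives the limits $L\to\infty$ and $a\to0^-$ in the bound on $n_s$. Direct evaluation gives

$$\mathrm{tr}\,P_FO=\mathrm{tr}\,P_F-\sum_{e_j<\mu<e_l}|v_{jl}|^2\,\frac{2\chi-\chi^2}{e_l-e_j}.$$

Letting $\chi$ increase to one yields $\limsup n_s\le\mathcal D(\mu)$. ∎

### D. Vanishing of the Drude weight

By Eq. (23), it remains to show that $\mathfrak m$ gives no weight to the diagonal for generic impurities. This is a one-body statement on $\mathbb R^3$. The treatment of singular spectrum below follows the Aronszajn-Donoghue method and is in the spirit of the simplicity theorem of Jakšić and Last [19].

Fix $I=[0,E_*]$ and put $v_I=1_I(h)v1_I(h)$. By the mean ergodic theorem, the averages

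$$B_T=T^{-1}\int_0^Te^{ith}v_Ie^{-ith}\,dt$$

converge in the norm $\mathcal T(X^\dagger X)^{1/2}$ to an operator $B$. This operator is bounded, Hermitian and purely imaginary, and it commutes with $h$. The diagonal weight of $\mathfrak m$ over $I$ is $\mathcal T(B^2)$, so we must show that $B=0$.

*A local formula for $B$.* Let $G=(h-E-i\tau)^{-1}$, and let $1_O$ be the indicator of a fixed ball. We claim that

$$\tau\,1_OG^\dagger(v-B)G\,1_O\to0\qquad(\tau\to0^+)\tag{25}$$

in norm, in mean over the disorder and over $E$ in compact subsets of $[0,E_*)$. Write

$$v-B=(v-v_I)+(v_I-B_T)+(B_T-B),$$

and note that $\int\tau\|G1_O\|_2^2\,dE\le C$.

The first piece has a projection outside $I$ on one side. The second is the commutator of $h$ with a bounded operator. Each therefore contributes $O(\tau\|G1_O\|_2)$, whose integral is $O(\sqrt\tau)$. For the third piece, stationarity gives

$$\mathbb E\int\tau\|(B_T-B)G1_O\|_2^2\,dE\le C\,\mathcal T[(B_T-B)^2].$$

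By Cauchy-Schwarz its contribution is arbitrarily small for large $T$. This proves Eq. (25).

Now condition on there being exactly one impurity center in the unit ball. Center $u$ and the $\phi_m$ on it, and call its shape variables $s_m$. Define

$$\mathcal K=\sqrt u\,G\sqrt u,\qquad\rho(dE)=\sqrt u\,1_{dE}(h)\sqrt u,\qquad\beta(dE)=\sqrt u\,B\,1_{dE}(h)\sqrt u.$$

The kernels of $\mathcal K$ and $\rho$ are symmetric, that of $\beta$ is antisymmetric, and $\pm\beta\le C\rho$. We use two standard facts.

- The boundary value $\mathcal K(E+i0)$ exists in norm for almost every $E$ [20].
- A Lebesgue null set that does not depend on $s_0$ is $\rho$-null for almost every $s_0$. This is spectral averaging [21].

*The absolutely continuous part of $\beta$ vanishes.* Write $\rho$ and $\beta$ for the densities at $E$. By Eq. (25), along a sequence $\tau\to0$, the operator $(\tau/\pi)\sqrt u\,G^\dagger vG\sqrt u$ tends weakly to $\beta$ for almost every configuration and energy.

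Under the shift $s_m\to s_m+t$, the resolvent identity multiplies $G\sqrt u$ on the right by $(1+t\phi_m\mathcal K)^{-1}$. By Fubini's theorem,

$$(1+t\mathcal K^\dagger\phi_m)^{-1}\,\beta\,(1+t\phi_m\mathcal K)^{-1}$$

is therefore antisymmetric for almost all small $t$. Differentiating at $t=0$ and using $\mathcal K-\mathcal K^\dagger=2\pi i\rho$ gives $\rho\phi_m\beta=\beta\phi_m\rho$.

The $\phi_m$ span a dense set, so

$$\rho(z,x)\beta(z,y)+\beta(z,x)\rho(z,y)=0\quad\text{almost everywhere}.$$

For almost every $z$, one of the functions $\rho(z,\cdot)$ and $\beta(z,\cdot)$ must then vanish. Since $\pm\beta\le C\rho$, we obtain $\beta=0$.

*The singular part of $\beta$ vanishes.* It suffices to show that $\hat\rho=d\rho/d\,\mathrm{tr}\rho$ has rank one on the singular spectrum. The density of $\beta$ is then a multiple of $\hat\rho$, so it is both symmetric and antisymmetric.

Let $\mathcal K_0$ refer to $s=0$, and put $\phi_s=\sum_ms_m\phi_m$. The resolvent identity gives

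$$(1+\mathcal K_0^\dagger\phi_s)\,\mathrm{Im}\,\mathcal K\,(1+\phi_s\mathcal K_0)=\mathrm{Im}\,\mathcal K_0.$$

At almost every energy for the singular measure, $\mathrm{tr\,Im}\,\mathcal K\to\infty$. Divide by this trace. Wherever $\mathcal K_0(E+i0)$ exists, every $\xi$ in the range of the real operator $\hat\rho$ then solves

$$\xi=-\mathcal K_0^\dagger\phi_s\xi.\tag{26}$$

Fix such an $E$. Let $S$ be the set of $s'=(s_1,s_2,\dots)$ for which Eq. (26) has two real orthonormal solutions $\xi_1,\xi_2$ at some $s_0$.

Suppose that $S$ has positive measure. By measurable selection and Lusin's theorem, $s_0$, $\xi_1$ and $\xi_2$ can be chosen continuous on a subset of positive measure. Almost every point of that subset is a limit of other points of it along each coordinate direction $m$.

For two such points $s$ and $\tilde s$, the symmetry of $\mathcal K_0^\dagger$ gives $\int(\phi_{\tilde s}-\phi_s)\xi_j\tilde\xi_l=0$. Here $\phi_{\tilde s}-\phi_s$ is a nonzero multiple of $\phi_m$ plus a constant. Passing to the limit,

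$$\int\phi_m\xi_j\xi_l=c_m\delta_{jl}\quad\text{for every }m.$$

This forces $\xi_1\xi_2=0$ and $\xi_1^2=\xi_2^2$, which is impossible for unit vectors. So $S$ is null.

By Fubini's theorem, for almost every $s'$ the exceptional energies form a Lebesgue null set, and this set does not depend on $s_0$. Spectral averaging then gives the rank-one property.

We have shown that $\beta=0$. By unique continuation, the vectors $F(h)\sqrt u\,\xi$ span a dense subspace, so $B=0$ on the conditioning event. That event has positive probability, and ergodicity gives $B=0$ almost surely. This completes the proof of Theorem 4. ∎

We close with the range of these results. The impurities must be static and repulsive, as for pinned atoms or blue-detuned light spots. They have a finite range, whereas Ref. [2] uses a regularized contact potential. The thresholds in Theorems 2–4 are not computed, and for dilute weak impurities they may lie far outside the range of $1/k_Fa$ used in experiments. The bounds therefore do not test the numerical curves of Ref. [2] at moderate coupling. Theorem 4 is also compatible with Anderson's theorem, since mean-field theory predicts a small stiffness for a dirty superconductor whose $T_c$ is unchanged [22].

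## IV. SUMMARY

We have bounded the ground-state superfluid density of the contact-interacting Fermi gas with random repulsive impurities, with no approximation in the interaction or in the disorder. A single-pair inequality confines the exact density to the neighborhoods of the low-energy wells of a dimer.

At any nonzero impurity density and strength, this makes $n_s$ at most $\exp(-a^{-1/3+o(1)})$ in the BEC limit and drives the order parameter to zero. It also makes $n_s$ stretched-exponentially small at low atom density, at every coupling. In the BCS limit, $n_s$ is bounded by the noninteracting Drude weight, which vanishes for generic impurities. For such impurities, the depletion that perturbation theory finds growing toward both ends of the crossover [3] becomes complete in both limits.
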